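\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\dH{\dim_{\mathcal{H}}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of Liu's radial projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^d$, $d\geq 2$, be a Borel set with $\dH E\in(d-2,d-1]$. Liu proved that the radial projection from $x$ preserves the Hausdorff dimension of $E$ for all $x$ outside a set of dimension at most $2(d-1)-\dH E$. We give a short proof that uses only Frostman's lemma, the Fourier expression of the energy integral, and one application of the Cauchy--Schwarz inequality. There is no discretization, and no earlier theorem on radial projections is needed.
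\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq 2$. The radial projection with center $x\in\R^d$ is the map
$$\pi^x:\R^d\setminus\{x\}\to S^{d-1},\qquad \pi^x(y)=\frac{y-x}{|y-x|}.$$
We abbreviate $\pi^x(E\setminus\{x\})$ to $\pi^x(E)$.

Since Marstrand's work \cite{Mar54} it has been a basic problem to bound the set of centers from which a Borel set looks smaller than it should. For large sets the answer is due to Mattila--Orponen \cite{MO16} and Orponen \cite{Orp18}, \cite{Orp19}: if $\dH F>d-1$, then
\begin{equation}\label{visibility}
\dH\left\{y\in\R^d:\mathcal{H}^{d-1}(\pi^y(F))=0\right\}\leq 2(d-1)-\dH F,
\end{equation}
and the right hand side cannot be lowered.

When $\dH E\leq d-1$, one asks instead whether $\dH\pi^x(E)=\dH E$. By the theory of Peres and Schlag \cite{PS00}, this fails on a set of dimension at most $\dH E+1$. Liu \cite{Liu21} found the following bound, which is better when $\dH E>d-\frac32$.

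\begin{thm}[Liu]\label{main}
Let $d\geq 2$ and let $E\subset\R^d$ be a Borel set with $\dH E\in(d-2,d-1]$. Then
$$\dH\left\{x\in\R^d:\dH\pi^x(E)<\dH E\right\}\leq 2(d-1)-\dH E.$$
\end{thm}

Liu's proof works at each dyadic scale and separates good tubes from bad ones. The good tubes are handled by an $L^2$ estimate and the bad ones by Orponen's $L^p$ estimate for radial projections \cite{Orp19}. The scales are then combined by the Borel--Cantelli lemma.

Liu also conjectured that the bound can be improved to $d-1$. This was proved by Orponen--Shmerkin \cite{OS22} in the plane and by Bright--Gan \cite{BG22} in all dimensions, and again by Orponen--Shmerkin--Wang \cite{OSW24}. These stronger results contain Theorem \ref{main}. Their proofs pass to discretized statements and rely on the high-low method or on incidence theorems for tubes.

In this paper we prove Theorem \ref{main} directly. Take a measure $\mu$ on $E$ of finite $s$-energy, and let $U(y,\omega)$ be the $s$-potential at $y$ of its orthogonal projection along $\omega$. This function plays two roles. First, if $U(y,\pi^x(y))$ is finite for a set of $y$ of positive measure, then $\dH\pi^x(E)\geq s$. Second, the measure of the pairs $(x,y)$ for which $U(y,\pi^x(y))>N$ is controlled by the integral of $U$ itself over $\{U>N\}$. Since $U$ is integrable, the theorem follows by letting $N\to\infty$.

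\subsection{Where the ideas come from}
The integrability of $U$ is the computation behind Kaufman's proof of the projection theorem \cite{Kau68}, \cite{Mat75}. The idea of transferring a statement about almost every direction to the directions spanned by two sets appears in \cite{MO16}, and in the work of Keleti and Shmerkin on distance sets \cite{KS19}. It is related to Liu's exchange of the two sets.

The closest precedents for our main estimate, Proposition \ref{key}, are \cite{MO16}, \cite{Orp18} and \cite{Orp19}. From them we take the pairing of the orthogonal projections of two measures, one of them mollified, and the use of Cauchy--Schwarz with energies whose exponents add up to $2(d-1)$. What we add is to apply this inequality to a restriction of $\mu$ that depends on the direction, and to bound the energy of that restriction by $U$. This removes the need for $L^p$ estimates, maximal functions, and exceptional set estimates for orthogonal projections.

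\vskip.125in

{\bf Notation.} Measures on $\R^n$ are positive, finite, Borel and compactly supported, and $\widehat{\mu}(\xi)=\int e^{-2\pi i y\cdot\xi}\,d\mu(y)$. For $\omega\in S^{d-1}$, $P_\omega$ is the orthogonal projection onto $\omega^\perp$. We write $d\omega$ for surface measure on $S^{d-1}$, and $d\xi$ for Lebesgue measure on $\R^n$ or on $\omega^\perp$. The letter $c$ denotes positive finite constants that depend only on the dimension and the exponents. We set $0^{-s}=\infty$.

\section{Preliminaries}

\subsection{Energy integrals}
For $0<s<n$, the $s$-energy of a measure $\mu$ on $\R^n$ is
\begin{equation}\label{energy}
I_s(\mu)=\iint|y-z|^{-s}\,d\mu(z)\,d\mu(y)=c\int_{\R^n}|\widehat{\mu}(\xi)|^2\,|\xi|^{s-n}\,d\xi .
\end{equation}
By Frostman's lemma, every Borel set of dimension greater than $s$ contains the support of a probability measure of finite $s$-energy. Conversely, a compact set that supports a nonzero measure of finite $s$-energy has dimension at least $s$. See \cite[Sections 2.5 and 3.5]{Mat15} for these facts.

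For Borel functions $g\geq0$ on $\R^d$ we also have
\begin{equation}\label{polar}
\int_{S^{d-1}}\int_{\omega^\perp}g(\xi)\,d\xi\,d\omega=c\int_{\R^d}g(\xi)\,|\xi|^{-1}\,d\xi .
\end{equation}
Indeed, by polar coordinates and rotation invariance, both sides are multiples of $\int_0^\infty\int_{S^{d-1}}g(r\theta)\,d\theta\,r^{d-2}\,dr$.

\subsection{A criterion for the dimension of radial projections}
Let $0<s<d-1$, and let $\mu$ be a probability measure on $\R^d$ with $I_s(\mu)<\infty$. In particular $\mu$ has no atoms. Define
\begin{equation}\label{def-U}
U(y,\omega)=\int|P_\omega(z-y)|^{-s}\,d\mu(z),\qquad (y,\omega)\in\R^d\times S^{d-1}.
\end{equation}
By Fatou's lemma $U$ is lower semicontinuous. Since $s<d-1$, the integral $\int_0^\pi(\sin\theta)^{d-2-s}\,d\theta$ converges, so $\int|P_\omega v|^{-s}\,d\omega=c|v|^{-s}$ for $v\in\R^d$. Therefore
\begin{equation}\label{U-integrable}
\iint U\,d\mu\,d\omega=c\,I_s(\mu)<\infty.
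\end{equation}

\begin{lem}\label{criterion}
If $x\in\R^d$ and $\mu(\{y\neq x:U(y,\pi^x(y))<\infty\})>0$, then $\dH\pi^x(\supp\mu)\geq s$.
\end{lem}

\begin{proof}
Choose $N<\infty$ and a compact set $K\subset\supp\mu\setminus\{x\}$ with $\mu(K)>0$, such that $U(y,\pi^x(y))\leq N$ for all $y\in K$. Let $R=\max_{z\in K}|z-x|$. If $y,z\in K$ and $\omega=\pi^x(y)$, then $P_\omega$ annihilates both $y-x$ and $\pi^x(y)$, so
$$|P_\omega(z-y)|=|z-x|\,\big|P_\omega\big(\pi^x(z)-\pi^x(y)\big)\big|\leq R\,|\pi^x(z)-\pi^x(y)|.$$
Hence the image of $\mu|_K$ under $\pi^x$ has $s$-energy at most $R^sN$.
\end{proof}

\section{From $(x,y)$ to $(y,\pi^x(y))$}

For a set $O\subset\R^d\times S^{d-1}$, write
$$\widetilde{O}=\left\{(x,y)\in\R^d\times\R^d: x\neq y,\ (y,\pi^x(y))\in O\right\}.$$

\begin{prop}\label{key}
Let $d-2<s<d-1$ and $t=2(d-1)-s$. Let $\mu,\nu$ be probability measures on $\R^d$ with $I_s(\mu),I_t(\nu)<\infty$, and define $U$ by \eqref{def-U}. Then there is $C<\infty$ such that for every open set $O\subset\R^d\times S^{d-1}$,
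$$(\nu\times\mu)(\widetilde{O})\leq C\left(\iint_O U\,d\mu\,d\omega\right)^{1/2}.$$
\end{prop}

\begin{proof}
Fix a nonnegative $\phi\in C_0^\infty(B(0,1))$ with $\int\phi=1$. For $0<\delta<1$, let $f=\nu*\delta^{-d}\phi(\cdot/\delta)$. As $\delta\to0$, the measures $f\,dx\times\mu$ converge weakly to $\nu\times\mu$. Since $\widetilde{O}$ is open, it is enough to prove the bound for $f\,dx\times\mu$, uniformly in $\delta$.

Let $\mu_\omega$ be the restriction of $\mu$ to $\{y:(y,\omega)\in O\}$, and let $R=1+\diam(\supp\mu\cup\supp\nu)$. For fixed $y\in\supp\mu$, use polar coordinates $x=y-r\omega$. Then $\pi^x(y)=\omega$, and $r\leq R$ wherever $f(x)\neq0$. This gives
\begin{equation}\label{pairing}
\begin{aligned}
\iint_{\widetilde{O}}f(x)\,dx\,d\mu(y)&\leq R^{d-1}\int_{S^{d-1}}\int\left(\int_\R f(y-r\omega)\,dr\right)d\mu_\omega(y)\,d\omega\\
&=R^{d-1}\int_{S^{d-1}}\int_{\omega^\perp}\widehat{f}(\xi)\,\overline{\widehat{\mu_\omega}(\xi)}\,d\xi\,d\omega ,
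\end{aligned}
\end{equation}
where we used Fourier inversion on $\omega^\perp$, in the form
$$\int_\R f(y-r\omega)\,dr=\int_{\omega^\perp}\widehat{f}(\xi)\,e^{2\pi iy\cdot\xi}\,d\xi .$$
By Cauchy--Schwarz, \eqref{pairing} is at most $R^{d-1}A^{1/2}B^{1/2}$, where
\begin{align*}
A&=\int_{S^{d-1}}\int_{\omega^\perp}|\widehat{f}(\xi)|^2\,|\xi|^{(d-1)-s}\,d\xi\,d\omega,\\
B&=\int_{S^{d-1}}\int_{\omega^\perp}|\widehat{\mu_\omega}(\xi)|^2\,|\xi|^{s-(d-1)}\,d\xi\,d\omega .
\end{align*}

Since $|\widehat{f}|\leq|\widehat{\nu}|$ and $d-2-s=t-d$, formulas \eqref{polar} and \eqref{energy} give
$$A\leq c\int_{\R^d}|\widehat{\nu}(\xi)|^2\,|\xi|^{t-d}\,d\xi=c\,I_t(\nu).$$
On $\omega^\perp$, the function $\widehat{\mu_\omega}$ is the Fourier transform of the image of $\mu_\omega$ under $P_\omega$. So \eqref{energy} with $n=d-1$, followed by $\mu_\omega\leq\mu$ in the variable $z$, gives
\[
B=c\int_{S^{d-1}}\iint|P_\omega(z-y)|^{-s}\,d\mu_\omega(z)\,d\mu_\omega(y)\,d\omega\leq c\iint_O U\,d\mu\,d\omega .\qedhere
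\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $s\in(d-2,\dH E)$ and put $t=2(d-1)-s$. Take a probability measure $\mu$ with $\supp\mu\subset E$ and $I_s(\mu)<\infty$, and define $U$ by \eqref{def-U}. The set
$$X=\left\{x\in\R^d:\mu(\{y\neq x:U(y,\pi^x(y))<\infty\})=0\right\}$$
is Borel by Fubini's theorem. By Lemma \ref{criterion}, it contains every $x$ with $\dH\pi^x(E)<s$.

Suppose $\dH X>t$. Then there is a probability measure $\nu$ with $\supp\nu\subset X$ and $I_t(\nu)<\infty$. For every $N$ the set $O=\{U>N\}$ is open. By the definition of $X$, and because $\mu$ has no atoms, $(\nu\times\mu)(\widetilde{O})=1$. Proposition \ref{key} then says that
$$1\leq C^2\iint_{\{U>N\}}U\,d\mu\,d\omega .$$
By \eqref{U-integrable} the right hand side tends to $0$ as $N\to\infty$, a contradiction. Hence
$$\dH\left\{x\in\R^d:\dH\pi^x(E)<s\right\}\leq 2(d-1)-s .$$

Finally, let $s_1<s_2<\cdots$ in $(d-2,\dH E)$ tend to $\dH E$. The exceptional set in the theorem is the union of the sets above with $s=s_j$, so its dimension is at most $2(d-1)-s_1$. Since $s_1$ can be taken arbitrarily close to $\dH E$, the theorem follows. \qed

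\section{Discussion}

This section is not needed for Theorem \ref{main}. We show that Proposition \ref{key} also gives \eqref{visibility}, so that the two estimates have a common source.

Given a Borel set $F$ and $d-1<t<\dH F$, take a probability measure $\nu$ with $K=\supp\nu\subset F$ and $I_t(\nu)<\infty$. The set $Z=\{(y,\pi^x(y)):x\in K,\ y\neq x\}$ is $\sigma$-compact, and its section over $y$ is $-\pi^y(K)$. Thus $Y=\{y:\mathcal{H}^{d-1}(\pi^y(K))=0\}$ is Borel, and it contains the exceptional set in \eqref{visibility}. Suppose $\dH Y>s=2(d-1)-t$, and take a probability measure $\mu$ on $Y$ with $I_s(\mu)<\infty$. Then $Z$ is null for the finite measure $U\,d\mu\,d\omega$, so there are open sets $O\supset Z$ with $\iint_O U\,d\mu\,d\omega$ arbitrarily small. But $(\nu\times\mu)(\widetilde{O})=1$ for all of them, which contradicts Proposition \ref{key}. Letting $t\to\dH F$ gives \eqref{visibility}.

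This also marks the limit of the method. Since \eqref{visibility} is sharp, Proposition \ref{key} is false for any smaller value of $t$. When $\dH E<d-1$, the optimal bound $d-1$ of \cite{OS22}, \cite{BG22}, \cite{OSW24} therefore needs a further idea, and we do not reprove it here.

\end{document}
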